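\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Hopf}{\mathsf{Hopf}_{K,coc}}
\newcommand{\HKer}{\mathsf{HKer}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}

\begin{document}

\title[Semi-abelianness by linear algebra]{An elementary proof of a theorem by Gran, Sterck and Vercruysse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof that cocommutative Hopf algebras over an arbitrary field form a semi-abelian category. It uses neither Newman's correspondence nor any theorem on faithful flatness or Hopf modules. Its main tool is the existence of a common eigenvector for commuting matrices. The theorems of Takeuchi and of Newman are recovered as consequences of the argument.
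\end{abstract}
\maketitle

\section{Introduction}

The category $\Hopf$ of cocommutative Hopf algebras over a field $K$ is semi-abelian in the sense of \cite{JMT}, so that the diagram lemmas and isomorphism theorems of group theory are valid in it. This was proved by Gran, Kadjo and Vercruysse in characteristic zero \cite{GKV}, and by Gran, Sterck and Vercruysse over any field \cite{GSV}. It extends Takeuchi's theorem that the commutative objects of $\Hopf$ form an abelian category \cite{Takeuchi}.

The difficult axioms are regularity and exactness. In \cite{GSV} they are deduced from Newman's theorem \cite{Newman}, quoted there without proof, by which $N\mapsto AN^+$ is a bijection from the Hopf subalgebras of $A$ to the left ideals of $A$ that are coideals. The recent generalization by Sciandra and Zuo \cite{SZ} follows the same plan, with faithful flatness and coflatness as hypotheses. Newman's theorem can in turn be obtained from the freeness and normal basis theorems of Radford, Schneider and Masuoka \cite{Radford,Schneider,Masuoka}, or from Gabriel's theory of quotients of formal groups \cite[Exp.~VII$_{\mathrm B}$]{SGA3}. Closest to the present note is the normal basis decomposition $A\cong A/AN^+\ot N$ of a pointed Hopf algebra (see \cite{Masuoka} and \cite[Theorem 6.3.2]{HS}). The usual route to it passes through an $N$-linear, convolution invertible map $A\to N$, whose construction rests on the theory of relative Hopf modules.

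The aim of this note is to prove the theorem of \cite{GSV} without any of these results. The point is that $N$-linearity is not needed. Over an algebraically closed field, a merely $K$-linear retraction $r\colon A\to N$, chosen to be bijective on the cosets of $N$, already gives the decomposition: the map
\[
a\ot n\longmapsto a_1\ot r(a_2n)
\]
is invertible on $A\ot N$ by an eigenvector argument, and dividing it by the action of $N$ yields $A\cong A/AN^+\ot N$. Regularity and exactness are then checked from their definitions. All pullbacks are treated at once, so the regularity criterion, the calculus of $h$-inverses and the characterization of normal Hopf subalgebras used in \cite{GSV} are not needed either. In the last section we recover Newman's theorem.

The results below are known, and the contribution is the shorter proof. Extension of scalars and decomposition into cosets are standard devices in the works just cited. The idea of trivializing an equivalence relation first, and then descending the trivialization to the quotient, goes back to Grothendieck's construction of quotients by finite flat groupoids \cite[Exp.~V, \S4]{SGA3}.

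\section{Semi-abelianness of $\Hopf$}

Recall that a finitely complete category is \emph{regular} when every morphism is a regular epimorphism (a coequalizer) followed by a monomorphism, and regular epimorphisms are stable under pullback. It is \emph{exact} when, in addition, every equivalence relation is a kernel pair. Of an equivalence relation on $A$ we shall only use that it is a jointly monic pair $d_1,d_2\colon R\to A$ with a common section $\delta$. A category is \emph{semi-abelian} when it is pointed, finitely cocomplete and exact, and satisfies the \emph{Split Short Five Lemma}: a morphism of split epimorphisms that is invertible on the kernels and on the codomains is invertible.

We write $\Delta(a)=a_1\ot a_2$, $\epsilon$ and $S$ for the comultiplication, counit and antipode. We put $N^+=N\cap\ker\epsilon$, where $\ker$ always denotes the linear kernel. An element $g$ is \emph{grouplike} if $\Delta(g)=g\ot g$ and $\epsilon(g)=1$. For a coalgebra morphism $f$ we set
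\[
\lambda_f(a)=f(a_1)\ot a_2,\qquad \rho_f(a)=a_1\ot f(a_2).
\]

Finite limits and colimits in $\Hopf$ are given by the usual constructions. The zero object is $K$. The coproduct is the free product of algebras, with $\Delta$, $\epsilon$ and $S$ extended from the factors. The coequalizer of $f$ and $f'$ is the quotient by the ideal generated by the elements $f(a)-f'(a)$. The pullback of $t\colon C\to B$ and $f\colon A\to B$ is
\begin{equation}\label{pullback}
C\times_BA=\{z\in C\ot A\mid(\rho_t\ot\id)(z)=(\id\ot\lambda_f)(z)\},
\end{equation}
with projections $p_1=\id\ot\epsilon$ and $p_2=\epsilon\ot\id$. Indeed, by cocommutativity both maps in \eqref{pullback} are morphisms of Hopf algebras and of $C\ot A$-comodules, so this subspace is a Hopf subalgebra; and a pair $u,v$ with $tu=fv$ factors uniquely through it by $y\mapsto u(y_1)\ot v(y_2)$. In particular, the categorical kernel of $f$ is
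\[
\HKer(f)=\{a\in A\mid\lambda_f(a)=1\ot a\},
\]
and $f(n)=\epsilon(n)1$ for $n\in\HKer(f)$.

The first lemma is the classical semi-direct product argument \cite{Molnar}.

\begin{lemma}\label{five}
The Split Short Five Lemma holds in $\Hopf$.
\end{lemma}

\begin{proof}
Let $p\colon A\to B$ have a section $s$. The coalgebra morphism $\kappa(a)=a_1\,sp(S(a_2))$ satisfies $p\kappa(a)=\epsilon(a)1$, so it takes values in $\HKer(p)$. Moreover $\kappa(ns(b))=\epsilon(b)n$ for $n\in\HKer(p)$. Hence
\[
\HKer(p)\ot B\to A,\qquad n\ot b\mapsto ns(b),
\]
has the inverse $a\mapsto\kappa(a_1)\ot p(a_2)$. Under these bijections, a morphism of split epimorphisms is the tensor product of its components on the kernels and on the codomains. It is therefore bijective when they are.
\end{proof}

We now turn to the linear algebra. Let $V$ be a left comodule over a coalgebra $C$, with coaction $\lambda\colon V\to C\ot V$. Every element of $V$ lies in a finite dimensional subcomodule \cite[Chapter II]{Sweedler}. The \emph{eigenspaces} of $V$ are the subspaces
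\[
V_g=\{v\in V\mid\lambda(v)=g\ot v\},\qquad g\in C\text{ grouplike}.
\]
For a vector space $W$, we give $C\ot W$ the coaction $\Delta\ot\id$. The counit axiom shows that $(C\ot W)_g=g\ot W$, and in particular $C_g=Kg$. For any linear map $u\colon V\to W$, the map $(\id\ot u)\lambda\colon V\to C\ot W$ is colinear.

Part (i) of the next lemma is the usual socle argument, and part (ii) is a form of Takeuchi's criterion for convolution invertibility \cite{TakeuchiFree}.

\begin{lemma}\label{eigen}
Let $C$ be a cocommutative coalgebra over an algebraically closed field $K$.
\begin{enumerate}[(i)]
\item Every nonzero $C$-comodule has a nonzero eigenspace. Hence a colinear map that is injective on each eigenspace is injective.
\item A colinear endomorphism $T$ of $C\ot W$ that restricts to a bijection of each eigenspace $g\ot W$ is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that the comodule is finite dimensional. The operators $(\varphi\ot\id)\lambda$, for $\varphi\in C^*$, commute because $C$ is cocommutative, so they have a common eigenvector $v\neq0$. Then $\lambda(v)=g\ot v$ for some $g\in C$, which is grouplike by the comodule axioms. For the second assertion, apply the first to the kernel.

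(ii) By (i), $T$ is injective, so there is a linear map $u\colon C\ot W\to W$ with $uT=\epsilon\ot\id$. The colinear map $U=(\id\ot u)\lambda$ satisfies
\[
UT=(\id\ot uT)\lambda=\id.
\]
Thus $U$ is injective on each $g\ot W=T(g\ot W)$, hence injective by (i). So $U$ is bijective, and $T=U^{-1}$.
\end{proof}

Let $N$ be a Hopf subalgebra of a cocommutative Hopf algebra $A$. The left ideal $AN^+$ is a coideal, so the projection
\[
\pi\colon A\to Q=A/AN^+
\]
is a coalgebra morphism. It satisfies $\pi(an)=\epsilon(n)\pi(a)$ for $n\in N$, and $\lambda_\pi$ makes $A$ a $Q$-comodule. For groups $H\subseteq G$, a choice of coset representatives $x$ gives a bijection $G\to G/H\times H$, $xh\mapsto(xH,h)$. We imitate this construction.

\begin{lemma}\label{retraction}
If $K$ is algebraically closed, there is a linear map $r\colon A\to N$ such that $r|_N=\id$, $\epsilon r=\epsilon$, and $n\mapsto r(gn)$ is a bijection of $N$ for every grouplike $g\in A$.
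\end{lemma}

\begin{proof}
Let $G$ be the group of grouplikes of $A$, let $H=G\cap N$, and let $X$ be a set of representatives of the cosets $gH$, with $1\in X$. Each $xN$ is a subcoalgebra of $A$, and the sum map $\bigoplus_{x\in X}xN\to A$ is $A$-colinear. A given $g\in G$ lies in $xN$ for exactly one $x\in X$, so the corresponding eigenspace of the direct sum is a single copy of $Kg$. By Lemma \ref{eigen}(i), the sum map is injective.

Its image contains $1$, and so has a linear complement in $A$ that is contained in $A^+$. Let $r$ be zero on this complement, and put $r(xn)=n$ for $x\in X$ and $n\in N$. Then $r|_N=\id$ and $\epsilon r=\epsilon$. If $g=xh$ with $h\in H$, then $r(gn)=hn$, which is bijective in $n$.
\end{proof}

The following proposition is the key step.

\begin{proposition}\label{basis}
Let $K$ be algebraically closed, and let $r$ be as in Lemma \ref{retraction}. Then
\[
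\theta\colon A\to Q\ot N,\qquad\theta(a)=\pi(a_1)\ot r(a_2),
\]
is an isomorphism of $Q$-comodules.
\end{proposition}

\begin{proof}
The map $\theta=(\id\ot r)\lambda_\pi$ is $Q$-colinear. Likewise
\[
T\colon A\ot N\to A\ot N,\qquad T(a\ot n)=a_1\ot r(a_2n),
\]
is $A$-colinear. For grouplike $g$ we have $T(g\ot n)=g\ot r(gn)$, so $T$ is bijective by Lemma \ref{eigen}(ii).

Write $\mu(a\ot n)=an$ and, for $m\in N$, put $(a\ot n)\triangleleft m=am_1\ot S(m_2)n$. For $z=a\ot n$ we compute
\begin{align}
\theta\mu(z)&=\pi(a_1n_1)\ot r(a_2n_2)=(\pi\ot\id)T(z),\label{one}\\
T(z\triangleleft m)&=a_1m_1\ot r(a_2m_2S(m_3)n)=T(z)(m\ot1),\label{two}\\
\mu(z\triangleleft m)&=am_1S(m_2)n=\epsilon(m)\mu(z).\label{three}
\end{align}
By linearity, the outer terms agree for all $z\in A\ot N$.

By \eqref{one}, $\theta$ is surjective. If $\theta(a)=0$, then \eqref{one} gives $T(a\ot1)\in AN^+\ot N$. Since $T$ is surjective, we can write
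\[
T(a\ot1)=\sum_iT(z^i)(m^i\ot1),\qquad z^i\in A\ot N,\quad m^i\in N^+.
\]
Since $T$ is injective, \eqref{two} gives $a\ot1=\sum_iz^i\triangleleft m^i$. Applying $\mu$, we get $a=0$ by \eqref{three}.
\end{proof}

We return to an arbitrary field.

\begin{proposition}\label{facts}
Let $K$ be any field and $A$ an object of $\Hopf$.
\begin{enumerate}[(i)]
\item Every morphism $f\colon A\to B$ satisfies $\ker f=A\,\HKer(f)^+$.
\item If $f$ is surjective, so is $p_1\colon C\times_BA\to C$, for every morphism $t\colon C\to B$.
\item For every Hopf subalgebra $N$ of $A$, with projection $\pi\colon A\to A/AN^+$,
\[
N=\{a\in A\mid\lambda_\pi(a)=\pi(1)\ot a\}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Each assertion is an equality of two subspaces built from the given linear maps by tensor products, kernels, images and quotients. Extension of the base field commutes with these operations and reflects equality of subspaces. We may therefore assume that $K$ is algebraically closed, and use the maps $r$ and $\theta$ above. In (i) and (ii) we take $N=\HKer(f)$.

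(i) As $f$ kills $AN^+$, we have $f=\bar f\pi$ for a coalgebra morphism $\bar f\colon Q\to B$, and we must show that $\bar f$ is injective. Since $\theta$ is bijective and $N\neq0$, it suffices to show that the $B$-colinear map
\[
(\bar f\ot\id)\theta=(\id\ot r)\lambda_f\colon A\to B\ot N
\]
is injective. By Lemma \ref{eigen}(i), this holds if $r$ is injective on every nonzero eigenspace $E=\{a\in A\mid\lambda_f(a)=h\ot a\}$, where $h\in B$ is grouplike.

Now $E$ is the kernel of a morphism of right $A$-comodules $A\to B\ot A$. Hence $\Delta(E)\subseteq E\ot A$, and $E$ is a subcoalgebra by cocommutativity. By Lemma \ref{eigen}(i), applied to the $A$-comodule $E$, it contains a grouplike $g$. Then $f(g)=h$, and for $a\in E$
\begin{equation}\label{translate}
\lambda_f(g^{-1}a)=f(g^{-1}a_1)\ot g^{-1}a_2=f(g^{-1}g)\ot g^{-1}a.
\end{equation}
Thus $E\subseteq gN$, and $r$ is injective on $gN$.

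(ii) By (i), we may identify $f$ with $\pi$. Put $\sigma(b)=\theta^{-1}(b\ot1)$ for $b\in B$. Colinearity of $\theta$ gives $\lambda_f\sigma(b)=b_1\ot\sigma(b_2)$, and $(\epsilon\ot\epsilon)\theta=\epsilon$ gives $\epsilon\sigma=\epsilon$. For $c\in C$, let $z=c_1\ot\sigma t(c_2)$. Both maps in \eqref{pullback} send $z$ to $c_1\ot t(c_2)\ot\sigma t(c_3)$. So $z\in C\times_BA$, and $p_1(z)=c$.

(iii) For $n\in N$ we have $\lambda_\pi(n)=\pi(1)\ot n=\theta(n)$. Conversely, if $\lambda_\pi(a)=\pi(1)\ot a$, then $\theta(a)=\pi(1)\ot r(a)=\theta(r(a))$, so $a=r(a)\in N$.
\end{proof}

\begin{corollary}\label{regular}
In $\Hopf$ the monomorphisms are the injective morphisms and the regular epimorphisms are the surjective ones, and this category is regular.
\end{corollary}

\begin{proof}
A monomorphism $f$ has $\HKer(f)=K1$, so it is injective by Proposition \ref{facts}(i); the converse is clear. By the same result, a morphism that is trivial on $\HKer(f)$ kills $\ker f$. Hence a surjective $f$ is the cokernel of its kernel, and so a regular epimorphism. Thus $A\to f(A)\to B$ is the required factorization of an arbitrary $f\colon A\to B$. If $f$ is a regular epimorphism, the monomorphism $f(A)\to B$ through which it factors is invertible, so $f$ is surjective. Stability under pullback is now Proposition \ref{facts}(ii).
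\end{proof}

\begin{theorem}[\cite{GSV}]\label{main}
For every field $K$, the category $\Hopf$ is semi-abelian.
\end{theorem}

\begin{proof}
By Lemma \ref{five} and Corollary \ref{regular}, it remains to show that an equivalence relation $d_1,d_2\colon R\to A$, with common section $\delta$, is a kernel pair. Put $M=\HKer(d_1)$ and $N=d_2(M)$. Since $d_2$ is surjective, $I=d_2(\ker d_1)$ is a Hopf ideal of $A$, and Proposition \ref{facts}(i) gives
\[
I=d_2(RM^+)=AN^+.
\]
So $\pi\colon A\to Q=A/I$ is a morphism in $\Hopf$, and $\HKer(\pi)=N$ by Proposition \ref{facts}(iii).

For $y\in R$ we have $y-\delta d_1(y)\in\ker d_1$, whence $d_2(y)-d_1(y)\in I$. There is therefore a morphism $j\colon R\to A\times_QA$ with $p_1j=d_1$ and $p_2j=d_2$. It is a monomorphism, hence injective. Together with $\id_A$, it is a morphism of split epimorphisms from $(d_1,\delta)$ to $(p_1,j\delta)$. As in any pullback, $p_2$ identifies $\HKer(p_1)$ with $\HKer(\pi)=N$. The restriction of $j$ to the kernels then becomes the surjection $d_2\colon M\to N$, so this restriction is bijective. By Lemma \ref{five}, $j$ is an isomorphism, and $R$ is the kernel pair of $\pi$.
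\end{proof}

Takeuchi's theorem can be read off from the same facts.

\begin{corollary}[\cite{Takeuchi}]
The commutative objects of $\Hopf$ form an abelian category.
\end{corollary}

\begin{proof}
They are the abelian group objects among cocommutative coalgebras, so they form an additive category. It is closed under kernels and cokernels in $\Hopf$. A morphism $f\colon A\to B$ in it is the cokernel $A\to f(A)$ followed by the inclusion $f(A)\to B$, which is the kernel of $B\to B/Bf(A)^+$ by Proposition \ref{facts}(iii). An additive category with kernels, cokernels and such factorizations is abelian.
\end{proof}

\section{Newman's correspondence in $\Hopf$}

Recall that when a left ideal $I$ of $A$ is also a coideal, the projection $f\colon A\to A/I$ is a left $A$-linear coalgebra morphism. Put
\[
N_I=\{a\in A\mid\lambda_f(a)=f(1)\ot a\}.
\]
The argument above also proves the theorem on which \cite{GSV} relies.

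\begin{theorem}[\cite{Newman}]
For every object $A$ of $\Hopf$, the maps $N\mapsto AN^+$ and $I\mapsto N_I$ are inverse bijections between the Hopf subalgebras of $A$ and the left ideals of $A$ that are coideals.
\end{theorem}

\begin{proof}
Like $E$ in the proof of Proposition \ref{facts}(i), $N_I$ is a subcoalgebra. It is the largest one on which $f(a)=\epsilon(a)f(1)$. The subcoalgebras $K1$, $N_IN_I$ and $S(N_I)$ share this property, because for $n,m\in N_I$
\[
f(nm)=nf(m)=\epsilon(m)f(n),\qquad f(S(n))=S(n_1)f(n_2)=\epsilon(n)f(1).
\]
Hence $N_I$ is a Hopf subalgebra, and $AN_I^+\subseteq I$. Beyond these two facts, the proof of Proposition \ref{facts}(i) uses the multiplicativity of $f$ only in \eqref{translate}, where left $A$-linearity is enough. It therefore gives $I=AN_I^+$. The equality $N_{AN^+}=N$ is Proposition \ref{facts}(iii).
\end{proof}

\end{document}
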